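\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Wormhole mouths from traversability, without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hayward's laws of wormhole dynamics concern mouths, meaning temporal outer
trapping horizons, whose existence is assumed. Here existence is derived from
traversability, with no symmetry or matter model. If a signal crosses a
spatially compact region, entering where light converges and leaving where it
diverges, then the region contains a smooth, embedded, homologically
non-trivial mouth. The only possible exception requires a doubly degenerate
marginal surface, and is removed by an arbitrarily small conformal change of
the metric. Conversely, every mouth lies in such a region. The main tool is a
corrugation which uses negative energy to make a marginal surface outer. It
also shows that the local wormhole definitions of Hochberg \& Visser and of
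Hayward are met in exactly the same regions. The negative energy required by
topological censorship is located at stable marginal surfaces.
\end{abstract}
\maketitle

\section{Introduction}
Since the work of Morris \& Thorne \cite{MT}, traversable wormholes have been
defined in two ways. The global way asks that a signal pass between two
asymptotic regions. Topological censorship \cite{FSW} then requires negative
null energy, but says little about where. The local way asks for a special
surface. Hochberg \& Visser \cite{HV} used a marginal surface which flares out
along a null hypersurface, while Hayward \cite{H99} used a temporal outer
trapping horizon, later called a mouth. In spherical symmetry, he showed that
a mouth violates the null energy condition and obeys zeroth, first and second
laws \cite{H09}. Further local definitions have been proposed \cite{MHC,TIS},
and they are still treated as inequivalent alternatives \cite{KMSY}.

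These laws apply to a given wormhole only if it has a mouth, and this has been
an assumption from the start \cite{H99}. Ida \& Hayward \cite{IH} obtained
marginal surfaces from a pointwise negative-energy bound along a smooth null
hypersurface, but left the temporal and outer conditions as a further
inequality to be checked. Maeda, Harada \& Carr \cite{MHC} found cosmological
wormholes with no trapping horizon, which indicates that boundary conditions
are needed. Given such conditions, each time slice has a smooth apparent
horizon \cite{AM,Eic}, and Andersson, Mars, Metzger \& Simon \cite{AMMS}
showed that no signal escapes from it if the null energy condition holds
everywhere. This does not yield a mouth when a signal does escape. The
apparent horizon may jump, it need not be temporal, and with negative energy
its stability in the slice does not make it outer.

This article shows that traversability does imply a mouth, apart from a
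non-generic degenerate case, and that the converse holds locally. No symmetry
is assumed. Indeed, even a spherically symmetric wormhole may have only
non-spherical mouths. The Einstein equation is used only to name the Einstein
tensor $8\pi T$, so the results apply to any metric theory in four dimensions.
Section II collects the geometry, section III constructs mouths from marginal
surfaces, section IV extracts such surfaces from traversability, section V
gives examples, and section VI states the resulting laws.

\section{Geometry}
Space-time is smooth and time-oriented. Unless stated otherwise, a surface $S$
is closed, connected, embedded and spatial, with future null normals
$\ell_\pm$ satisfying $g(\ell_+,\ell_-)=-1$. Let $\theta$ and $\sigma$ be the
expansion and shear along $\ell_+$. The surface is {\em marginal} if
$\theta=0$. If a marginal surface is varied along a vector with normal part
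$N\ell_+-\psi\ell_-$, then \cite{AMS}
\begin{equation}\label{var}
\delta\theta=L\psi-NW
\end{equation}
where
\begin{align}
W&=|\sigma|^2+8\pi T(\ell_+,\ell_+)\\
L&=-\Delta+2\omega\cdot D+K+D\cdot\omega-|\omega|^2\nonumber\\
&\qquad-8\pi T(\ell_+,\ell_-).
\end{align}
Here $D$, $\Delta$ and $K$ are the derivative, Laplacian and Gaussian
curvature of $S$, and $\omega=-g(\ell_-,\nabla\ell_+)$.

For H\"older continuous $q$, the operator $Q=L+q$ has a real principal
eigenvalue $\lambda(Q)$, shared with its adjoint, and both have positive
principal eigenfunctions. Three further facts will be used.

(i) $\lambda(Q)>0$ if and only if $Qf>0$ for some $f>0$. In that case $Q$ is
invertible, and $Q^{-1}h>0$ whenever $h\ge0$ and $h\not\equiv0$.

(ii) $\lambda(Q)$ strictly increases if $q$ is increased somewhere and
decreased nowhere.

(iii) If $\lambda(Q)>0$, and uniformly bounded H\"older functions $q_j$
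converge to $q$ in $L^2$, then $\lambda(L+q_j)>0$ for large $j$.

The first two are standard consequences of the maximum principle and of
pairing with the adjoint eigenfunction \cite{AMS}. For (iii), let
$Q\phi=\lambda\phi$ with $\phi>0$, and put $\chi_j=Q^{-1}((q-q_j)\phi)$. Then
$\chi_j\to0$ in $H^2$, hence uniformly. For large $j$, both $\phi+\chi_j$ and
\begin{equation}
(L+q_j)(\phi+\chi_j)=\lambda\phi+(q_j-q)\chi_j
\end{equation}
are positive, so (i) applies.

A marginal surface will be called {\em outer} if $\lambda(L)>0$, {\em stable}
if $\lambda(L-aW)\ge0$ for some smooth function $a\ge0$, {\em exotic} if $W<0$
somewhere, and {\em inert} if $W\equiv0$ and $\lambda(L)=0$. These properties
do not depend on the scaling of $\ell_\pm$, which merely conjugates $L$ and
multiplies $W$ by a positive function. An exotic surface violates the null
energy condition.

Nearby surfaces are described as follows. Fix a smooth function $a$ and put
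\begin{equation}\label{X}
X=a\ell_+-\ell_-,\quad g(X,\ell_+)=1,\quad g(X,X)=2a.
\end{equation}
Given small functions $U,V$ on $S$, first move each point $p$ to
$\exp_p(UX)$. Take the null normal of the displaced surface which continues
$\ell_+$, scaled to have unit product with the parallel transport of $X$. Then
follow its geodesics for affine distance $V(p)$. Call the result $S(U,V)$. If
$U$ is small in $C^2$, the geodesics form an embedded null hypersurface over a
fixed affine interval. As a graph in it, $S(U,V)$ is embedded, spatial and
homologous to $S$, however steep $V$ may be.

The expansion of a null hypersurface does not depend on how it is cut, and is
found by integrating the Jacobi equation along one generator. So the expansion
of $S(U,V)$ has the form
\begin{equation}\label{F}
\theta=F(p,V,U,DU,D^2U)
\end{equation}
with $F$ smooth. No derivative of $V$ occurs. Thus $F$ defines a smooth map
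from a neighbourhood of zero in $C^{2,1/2}\times C^{0,1/2}$ to $C^{0,1/2}$,
whose differential at zero is $(L-aW)U-WV$ by (\ref{var}). If
$\lambda(L-aW)>0$, the implicit function theorem gives a solution $U=U[V]$ of
$F=0$ with
\begin{equation}\label{IFT}
\|U[V]\|_{C^{2,1/2}}\le C\|V\|_{C^{0,1/2}}.
\end{equation}
By elliptic regularity, $U[V]$ is smooth if $V$ is, and depends smoothly on
parameters.

\section{Wormhole mouths}
A {\em mouth} is an embedded temporal hypersurface foliated by outer marginal
surfaces, its sections. The future generator normal to the sections is
$\xi=N\ell_++\psi\ell_-$ with $N,\psi>0$, and (\ref{var}) gives
\begin{equation}\label{tube}
L\psi=-NW.
\end{equation}
On a sphere of symmetry with area radius $r$, one has $\lambda(L)=2\kappa/r$,
where $\kappa$ is Hayward's surface gravity. So the definition reduces to that
of \cite{H09}, and an inert sphere has $\kappa=T(\ell_+,\ell_+)=0$.

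By (i), the outer condition says that some inward null variation makes
$\theta$ negative, as in \cite{BF,AMS}. In \cite{H99,IH} it is imposed in the
double-null foliation generated by the horizon, which requires $L\psi>0$ for
the particular $\psi$ in (\ref{tube}). Such a mouth will be called
{\em strict}. Equivalently, $W<0$ everywhere on it. Spherically symmetric
mouths are strict, but section V shows that traversability cannot guarantee
strictness.

{\em Extension:} an outer marginal surface is a section of a mouth if and only
if it is exotic. Proof: if $W\ge0$, then (\ref{tube}) and (i) give
$\psi\le0$. If $W<0$ somewhere, take a smooth $N_0\ge0$, not identically zero,
supported where $W<0$. Then $L^{-1}(-N_0W)>0$, so $\psi=L^{-1}(-NW)$ is still
positive if $N$ is $N_0$ plus a small positive constant. With $a=0$, the
surfaces $S(U[sN],sN)$ are marginal for small $|s|$. At $s=0$ one has
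$dU/ds=-\psi$, so their velocity is $N\ell_++\psi\ell_-$, which is temporal.
For small $|s|$ they therefore foliate an embedded temporal hypersurface, and
they remain outer by continuity.

The freedom to pass many horizons through one marginal surface is known
\cite{Ear,BS}. The harder task is to find an outer surface. If $W\ge0$, the
condition $\lambda(L-aW)>0$ implies $\lambda(L)>0$, but negative energy
destroys this implication. The remedy is to use the negative energy itself, by
adding corrugations of small height and finite slope, in the spirit of Nash
\cite{Nash}.

{\em Corrugation:} every neighbourhood of a stable exotic marginal surface $S$
contains an outer exotic marginal surface $S'$ homologous to $S$. If $W<0$
everywhere on $S$, the same can be arranged on $S'$. Proof: there are four
steps.

1. Let $\lambda(L-a_0W)\ge0$ with $a_0\ge0$. Put $W_-=\max(-W,0)$ and take a
constant $c>\max a_0$. Then $cW_-\ge-a_0W$, strictly where $W<0$, so
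$\lambda(L+cW_-)>0$ by (ii). Fix a Morse function $y$ on $S$. Take smooth
cut-offs $0\le\eta_j\le1$, compactly supported in the set where $W<0$ and
$Dy\ne0$, and tending pointwise to $1$ there. Then $-c\eta_j^2W\to cW_-$ in
$L^2$. By (iii) one can fix $j$ so that $a=c\eta_j^2$ satisfies
\begin{equation}\label{mu}
(L-aW)\phi=\mu\phi
\end{equation}
for some constant $\mu>0$ and smooth $\phi>0$. The function
$b=2\sqrt c\,\eta_j/|Dy|$ is smooth, and $b^2|Dy|^2=4a$.

2. For small $\epsilon>0$, put
\begin{equation}
V=\epsilon b\sin(y/\epsilon).
\end{equation}
Then $DV$ is bounded, $\|V\|_{C^{0,1/2}}=O(\epsilon^{1/2})$ and
\begin{equation}\label{DV}
|DV|^2=2a\,(1+\cos(2y/\epsilon))+O(\epsilon).
\end{equation}
Using this $a$ in (\ref{X}), let $U=U[V]$. Then $S'=S(U,V)$ is marginal and
tends uniformly to $S$. Mark its quantities by primes, with $\ell'_+$ the
affine tangent of the generators. Write $\approx$ for equality up to terms
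which are uniformly $O(\epsilon^{1/2})$, comparing vectors in fixed local
coordinates. By (\ref{IFT}), $U\approx0$ together with two derivatives. Since
$W'=-\partial F/\partial V$, it follows that $W'\approx W$, which gives the
claims about its sign. The coordinate tangent vectors of $S'$ are
\begin{equation}\label{tangent}
e'_A\approx e_A+(\partial_AV)\ell_+.
\end{equation}
Hence the induced metrics of $S'$ and $S$ agree to the same accuracy.

3. Let $f$ be a smooth positive function, possibly depending on $\epsilon$,
but bounded in $C^2$ and bounded away from zero. Let $Y$ be the variation
vector of $S(U+sf,V)$ at $s=0$. Differentiating (\ref{F}) and the construction
itself,
\begin{equation}\label{Y}
\delta_Y\theta\approx(L-aW)f,\qquad Y\approx fX.
\end{equation}
Now $Y$ is the value of a Jacobi field of a family of affinely parametrized
null geodesics. Its product with their tangent is constant along each one, so
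$g(Y,\ell'_+)=f$. Therefore
\begin{equation}
Y=N'\ell'_+-f\ell'_-+Y^\parallel
\end{equation}
with $Y^\parallel$ tangent to $S'$, and $g(Y,Y)=2N'f+|Y^\parallel|^2$. By
(\ref{X}), (\ref{tangent}) and (\ref{Y}), $g(Y,Y)\approx2af^2$ and
$g(Y,e'_A)\approx f\partial_AV$. Thus
\begin{equation}
N'\approx(a-\tfrac12|DV|^2)f.
\end{equation}
Applying (\ref{var}) on $S'$ gives $L'f=\delta_Y\theta+N'W'$, that is,
\begin{equation}\label{key}
L'f\approx Lf-\tfrac12|DV|^2Wf.
\end{equation}
So a slope raises the potential wherever $W<0$.

4. To cancel the oscillating part of (\ref{DV}), choose
\begin{equation}
f=\phi\left(1+\tfrac1{16}\epsilon^2b^2W\cos(2y/\epsilon)\right)
\end{equation}
which has the bounds required in step 3. Then
\begin{equation}
Lf=L\phi+aW\phi\cos(2y/\epsilon)+O(\epsilon).
\end{equation}
With (\ref{mu}), (\ref{DV}) and (\ref{key}), this gives $L'f\approx\mu\phi$.
Hence $L'f>0$ for small $\epsilon$, and $S'$ is outer by (i).

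\section{Traversable wormholes}
A {\em passage} is an embedded region $I\times\Sigma$ of space-time with the
following properties. The time $t$ ranges over an open interval $I$, and
$\Sigma$ is a compact, connected, oriented three-manifold whose boundary is
divided into two non-empty closed surfaces $B_\pm$, possibly disconnected. The
slices $\Sigma_t$ are spatial and $\partial_t$ is future temporal. Finally,
\begin{equation}
\theta<0\ \text{ on }B_-,\qquad\theta>0\ \text{ on }B_+
\end{equation}
in every slice. Here $\ell_+=u+\nu$, where $u$ is the future unit normal of
the slice, and the unit normal $\nu$ in the slice points into $\Sigma$ on
$B_-$ and out of it on $B_+$. The passage is {\em traversable} if a future
causal curve within it runs from $B_-$ to $B_+$. A surface or mouth is
{\em essential} if it is not null-homologous in the passage.

Large spheres in two asymptotically flat ends, with fall-off uniform in time,
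bound a passage. So do untrapped spheres around the two entrances of a handle
within one universe. Requiring essential surfaces excludes irrelevant
horizons, such as that of an evaporating black hole formed by ordinary
collapse.

For any surface in a slice, take $\ell_+=u+\nu$ and $\ell_-=(u-\nu)/2$. A
family of surfaces $S_t\subset\Sigma_t$ has normal velocity
$\alpha\ell_++f\nu$, where $\alpha$ is the lapse, and $f\ge0$ means that it
moves outward at least as fast as light. At a marginal surface, (\ref{var})
becomes
\begin{equation}\label{slice}
d\theta/dt=Pf-\alpha W,\qquad P=L-\tfrac12W.
\end{equation}
The surface is {\em stable in its slice} if $\lambda(P)\ge0$.

Consider compact domains in $\Sigma_t$ which contain $B_-$, avoid $B_+$, and
whose remaining boundary is smooth with $\theta\le0$ for the outward normal.
Andersson \& Metzger \cite{AM} proved the following, with no energy condition;
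see also Theorems 2.1 and 2.2 of \cite{AMMS}. There is a largest such domain,
and each component of its remaining boundary is marginal and stable in the
slice. On a compact time interval, this boundary has uniformly bounded second
fundamental form, stays uniformly away from $B_\pm$, and has outward normal
exponential map injective up to a uniform distance.

Call such a domain {\em trapped} if all its components meet $B_-$. Discarding
the other components leaves a largest trapped domain $\Omega_t$, with boundary
$B_-\cup H_t$. Every component of $\Sigma_t\setminus\Omega_t$ meets $B_+$,
since otherwise it could be added to $\Omega_t$. So each component of $H_t$ is
crossed exactly once by some path from $B_-$ to $B_+$, and is essential. The
injectivity bound gives a uniform $\delta>0$ with two properties. Outward
normal geodesics from $H_t$ stay outside $\Omega_t$ for length $2\delta$, and
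every exterior point within $\delta$ of $H_t$ lies in an open ball of radius
$\delta$ disjoint from $\Omega_t$.

For $s\le t$, write $s\preceq t$ if every future causal curve in the passage
which starts in $\Omega_s$ meets $\Sigma_t$ only in $\Omega_t$. This relation
is transitive. The next result localizes Theorem 3.1 of \cite{AMMS}, and its
second step follows the limit argument in their section 6.

{\em Confinement:} suppose that every essential marginal surface which is
stable in a slice has $W\ge0$, and that the null energy condition holds in a
neighbourhood of it if it is inert. Then $s\preceq t$ whenever $s\le t$.
Proof: there are three steps.

1. For each $s$, one has $s\preceq t$ for all $t$ slightly greater than $s$.
To see this, continue each component $S$ of $H_s$ to a family $S_t$ with
$\theta\le0$ and $f\ge0$, as follows.

If $W\not\equiv0$, start with $f=(P+1)^{-1}(\alpha W)$, which is positive by
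(i). Then (\ref{slice}) gives $d\theta/dt=-f<0$, so $\theta\le0$ and $f>0$ for
a short time.

If $W\equiv0$ and $\lambda(P)>0$, the implicit function theorem continues $S$
to marginal surfaces $S_t$ with $\lambda(P)>0$ \cite{AMS}. They are essential,
so they have $W\ge0$ by hypothesis. Then $Pf=\alpha W$ gives $f\ge0$.

If $W\equiv0$ and $\lambda(P)=0$, then $S$ is inert. Take cuts of its outgoing
null hypersurface. These have $f=0$, and $\theta\le0$ by the Raychaudhuri
equation.

For a short time the surfaces stay disjoint and bound trapped domains
$\tilde\Omega_t\subset\Omega_t$, with $\tilde\Omega_s=\Omega_s$. Let $\rho$ be
the signed distance from them in $\Sigma_t$, positive outside. At $\rho=0$ one
has $u(\rho)=-1-f/\alpha\le-1$. A causal curve parametrized by $t$ has tangent
$\alpha(u+w)$ with $w$ tangent to the slice and $|w|\le1$. Along it,
therefore,
\begin{equation}
d\rho/dt\le\alpha\,(u(\rho)+1)\le C|\rho|
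\end{equation}
near $\rho=0$. By Gronwall's inequality, the curve cannot leave
$\tilde\Omega_t$.

2. If $s_1\preceq s_2\preceq\cdots$ and $s_j\to t\in I$, then $s_j\preceq t$
for all $j$. Identify the slices along $\partial_t$. Its integral curves are
causal, so the sets $\Omega_{s_j}$ increase. Let $\Omega$ be the closure of
their union. A causal curve starting in $\Omega_{s_j}$ lies in $\Omega_{s_i}$
at each later time $s_i$, and so in $\Omega$ at time $t$. It suffices to show
that $\Omega$ is a trapped domain in $\Sigma_t$.

A boundary point $p\notin B_-$ of $\Omega$ is a limit of points of $H_{s_j}$.
By the curvature bound, these points are centres of discs in $H_{s_j}$ of
uniform size, which may be assumed much larger than $\delta$. By elliptic
estimates for $\theta=0$, a subsequence converges smoothly to a marginal disc
through $p$ in $\Sigma_t$. Choose coordinates in which this disc is horizontal
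with $\nu$ upward, so that the others are graphs $h_j\to0$.

In a fixed neighbourhood of $p$, points above the graph $h_j$ lie on its
outward normal geodesics, so are outside $\Omega_{s_j}$. Hence $h_i\le h_j$
there for $i<j$. For large $i$, the points of this neighbourhood between the
two graphs belong to $\Omega_{s_j}$. Otherwise such a point would lie in a
ball of radius $\delta$ missing both graphs, whereas their separation tends to
zero. Also, $\Omega_{s_i}$ contains a layer just below $h_i$. So near $p$, the
set $\Omega$ is exactly the region on or below the limit disc. Thus $\Omega$
has smooth marginal boundary. It avoids $B_+$, and each component contains a
component of some $\Omega_{s_j}$ and so meets $B_-$, as required.

3. The conclusion now follows by an ordering argument of Br\'ezis--Browder
type \cite{BB}. Given $s<t$, put $s_1=s$ and choose $s_{j+1}\le t$ with
$s_j\preceq s_{j+1}$ and
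\begin{equation}
s_{j+1}\ge\sup\{\tau\le t:s_j\preceq\tau\}-1/j.
\end{equation}
By step 2, the limit $t_*$ satisfies $s_j\preceq t_*$ for all $j$. If $t_*<t$,
step 1 gives $\tau\in(t_*,t]$ with $t_*\preceq\tau$. Then
$s_{j+1}\ge\tau-1/j$ for all $j$, contradicting $s_j\to t_*$. So $t_*=t$ and
$s\preceq t$.

\section{Examples}
Non-spherical mouths are needed even in spherical symmetry. The one-way
wormhole of Simpson \& Visser \cite{SV} has
\begin{equation}
ds^2=-(1-2M/r)dv^2+2\,dv\,dx+r^2d\Omega^2
\end{equation}
with $r^2=x^2+4M^2$. Radial light rays of constant $v$ run from $x=\infty$ to
$x=-\infty$. The marginal spheres of symmetry all lie in the null hypersurface
$x=0$, so there is no spherically symmetric mouth. However,
$\ell_+=-\partial_x$ gives $\theta=-2x/r^2$, so that $W=-1/2M^2$ at $x=0$. A
marginal surface with $W<0$ everywhere is stable, by taking $a$ large.
Corrugation and extension therefore give mouths arbitrarily close to these
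spheres.

On the other hand, mouths may fail to be strict. On $[-2,2]\times S^2$, start
with $h=dx^2+R(x)^2d\Omega^2$, where $R$ is smooth and positive with $R=|x|$
for $|x|\ge1$. Writing $n$ for a unit vector in $\mathbb R^3$, the map
\begin{equation}
(x,n)\mapsto(Rn_1,Rn_2,xn_3)
\end{equation}
embeds a neighbourhood of the arc $n=(0,0,1)$ in Euclidean space,
isometrically for $|x|\ge1$. Interpolating between $h$ and the pulled-back
metric makes $h$ flat near the arc, without changing it near the boundary. A
small conformal change then gives it constant positive curvature near the arc.

The static metric $-dt^2+h$ defines a traversable passage, in which
$T(\ell,\ell)>0$ for all null $\ell$ along the world-sheet of the arc. Every
essential surface has non-zero intersection number with this world-sheet, so
$W>0$ somewhere on it if it is marginal. Thus there is no essential inert
surface and no essential strict mouth. The existence law below nevertheless
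gives an essential mouth. As with Visser's polyhedral wormholes \cite{Vis}, a
traveller can cross without meeting exotic matter.

\section{Laws of wormhole dynamics}
The main result is that the mouth need not be assumed.

{\em Existence:} a traversable passage contains an essential mouth, or else
one of its slices contains an essential inert surface, with the null energy
condition failing arbitrarily near it. Proof: a signal leaving $B_-$ at time
$s$ starts in $\Omega_s$. On reaching $B_+$ at time $t$, it is outside
$\Omega_t$. So $s\preceq t$ is false, and the hypothesis of confinement fails.
Either there is an inert surface as stated, or there is an essential marginal
surface which is exotic and stable in its slice, hence stable with $a=1/2$.
Corrugation gives an essential outer exotic surface, and extension gives the
mouth.

For a two-way wormhole between asymptotically flat ends, the law applies again
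with $B_\pm$ exchanged. Barring inert surfaces, it gives mouths of both
senses, as anticipated in \cite{H09}.

{\em Converse:} every neighbourhood of a mouth contains a passage which causal
curves cross in both directions. Proof: label the sections $S_t$. For a small
constant $a>0$, one has $\lambda(L-aW)>0$ on $S_0$, with eigenfunction
$\phi>0$. The vector $Z=\phi(a\ell_+-\ell_-)$ is spatial, and
$\delta_Z\theta>0$. Extend $Z$ smoothly to the other sections, and give
$\exp(xZ)S_t$ the coordinates $(t,x)$. Near $t=x=0$, the hypersurfaces of
constant $t$ are spatial, $\partial_t\pm c\,\partial_x$ are temporal for some
$c>0$, and the surfaces of constant $(t,x)$ have $\theta$ of the same sign as
$x$. For small $\tau$ and $0<\beta<c\tau$, the region $|t|<\tau$,
$|x|\le\beta$ is the required passage.

So in a space-time without inert surfaces, an open region contains a mouth if
and only if it contains a traversable passage.

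{\em Genericity:} among the smooth metrics for which a given region is a
traversable passage, those with an essential mouth form an open dense set in
the $C^\infty$ topology. Proof: a section of a mouth is outer and exotic.
Since $L$ is invertible, such a surface persists under small changes of the
metric, and extension then gives openness. For density, suppose that there is
an essential inert surface $S$. Take a function $z$, compactly supported in
the interior of the passage, with $z=0$, $\ell_+(z)=1$ and $\ell_-(z)=0$ on
$S$. Replacing $g$ by $e^{2\epsilon z^2}g$ preserves the causal structure and
the boundary conditions, and adds $4\epsilon z\,\ell_+(z)$ to the expansion of
any surface. So $S$ stays marginal, and (\ref{var}) shows that $L$ is
unchanged while $W$ becomes $-4\epsilon$. For every $\epsilon>0$ the surface
is stable and exotic, so corrugation and extension apply.

{\em Equivalence:} an open region contains a strict mouth if and only if it
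contains a Hochberg--Visser throat with strict flare-out, i.e.\ a marginal
surface with $W<0$ everywhere. Proof: the sections of a strict mouth are such
throats. Conversely, such a throat is stable and exotic. Corrugation gives an
outer surface with $W<0$ everywhere, and a short enough mouth through it is
strict.

Thus the extra inequality of Ida \& Hayward \cite{IH} can always be met by
moving the surface slightly. The bouncing Robertson--Walker universes used in
\cite{H09} to separate the two definitions do so only if the surfaces are kept
round. This also shows that a mouth certifies traversability of a small
passage, but not the presence of asymptotic regions.

{\em Negative energy:} in every traversable passage, some slice contains an
essential marginal surface, stable in that slice, on which or arbitrarily near
which the null energy condition fails. Moreover, every section of a mouth
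satisfies
\begin{equation}\label{neg}
\oint\phi^\dagger N\left(8\pi T(\ell_+,\ell_+)+|\sigma|^2\right)
=-\lambda(L)\oint\phi^\dagger\psi<0
\end{equation}
where $\phi^\dagger>0$ is the principal eigenfunction of the adjoint of $L$.
Proof: the first claim is the failure of the hypothesis of confinement. For
the second, integrate (\ref{tube}) against $\phi^\dagger$.

The first claim has no generic assumption, and supplies a location for the
negative energy of topological censorship. In the static, spherically
symmetric case, (\ref{neg}) is Hayward's relation between surface gravity and
the excess of tension over energy density \cite{H09}. By section V, it cannot
be replaced by a pointwise inequality.

{\em Zeroth law:} if $I=\mathbb R$, $\partial_t$ is a Killing vector and no
slice contains an essential inert surface, then there is an essential mouth
invariant under $\partial_t$. It lasts for all time, with constant area and
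constant $\lambda(L)$. Proof: any path from $B_-$ to $B_+$ is causal if
followed slowly enough, so the passage is traversable. Take $S$ and its
corrugation $S'$ from the existence proof. Projection along $\partial_t$
embeds the null hypersurface of $S$, near $S$, into $\Sigma$. The same holds
for the $C^1$-close null hypersurface containing $S'$. Hence the translates of
$S'$ foliate an embedded hypersurface, which is temporal since it is tangent
to $\partial_t$.

This covers rotating wormholes without ergoregions, with no need for axial
symmetry. The second law of \cite{H99,H09} applies to all the mouths found
here in its usual conditional form: the area changes at the rate
$\oint\psi\theta_-$, so it is monotonic if the expansion $\theta_-$ along
$\ell_-$ has a fixed sign.

Some questions remain open. The construction does not control the sign of
$\theta_-$, and no new first law is claimed. In non-stationary cases it gives
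no lower bound on the lifetime of a mouth, nor causal contact between mouths
of opposite senses. Finally, the inert alternative has been shown to be
non-generic, but not to be necessary.

\end{document}
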